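\documentclass[twocolumn,pra,aps]{revtex4}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{{\rm tr}\,}

\begin{document}

\title{Uniform ground state and flavor waves of a fermionic superfluid with SU($N$)$\times$SU($M$) symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study pairing between an $N$-component and an $M$-component Fermi gas, $M>N$, with an order parameter that may vary arbitrarily in space. For SU(2)$\times$SU(6), Yip showed that the best uniform state has equal gaps $D$ and leaves the surplus components unpaired. We prove that this state is the global minimum of the Bogoliubov--de Gennes free energy whenever $D^2\le(\pi T)^2+\min_k\xi_k^2$, at any coupling. We also prove that it is the global minimum of the weak-coupling (Eilenberger) free energy at every temperature, including zero. For the three-dimensional gas at $T=0$ we prove stability at all wavevectors throughout the BCS--BEC crossover. At weak coupling we find the entire flavor-wave branch in closed form. On a lattice at strong coupling the uniform state can be unstable, so some restriction is necessary.
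\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Cold atoms have made large internal symmetries available to many-body physics. In ytterbium and the alkaline earths, collisions are almost independent of the nuclear spin, and an isotope with $N$ spin states has SU($N$) symmetry \cite{CR}. Pairing in such a gas can leave some components without partners, so that a condensate coexists with Fermi surfaces \cite{HH,He06,Cherng07,CY08}.

The mixture of $^{171}$Yb and $^{173}$Yb has SU(2)$\times$SU(6) symmetry and an attraction between the isotopes \cite{Taie}. Yip \cite{Yip} minimized its mean-field energy over constant $2\times6$ gap matrices. He found that the two rows are orthogonal and of equal length, so that four components stay normal. He also found four linear and eight quadratic Goldstone modes, with their dispersions at small wavevector.

That analysis assumes that the order parameter is constant. For two components the assumption can be proved \cite{BLS,HS,DGHL}. With surplus components there is a competing possibility. The paired subspace may rotate from point to point, which lets all six Fermi seas share in the pairing. As we show below, the standard proof then leaves room for a texture with twice the condensation energy. We know of no earlier argument that excludes such textures.

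We treat this problem for any $N<M$. Let $D$ be the two-component BCS gap at temperature $T$, and $\xi_k$ the band energy measured from the chemical potential. Our results are the following.

(i) If $D^2\le(\pi T)^2+\min_k\xi_k^2$, the uniform state is the global minimum of the full mean-field free energy. This holds for any dimension and coupling, and for any inversion-symmetric band.

(ii) In the weak-coupling theory it is the global minimum at all temperatures. This covers the regime studied in Ref.~\cite{Yip}, and also the SU(3) gas.

(iii) In the three-dimensional gas at $T=0$ it is stable at every wavevector and every coupling. At weak coupling the modes that start out quadratic have an elementary dispersion, which ends at $v_Fq=eD$.

(iv) On a lattice at strong coupling the same state can be a saddle point. This cannot happen for $M=N$.

We use the model of Ref.~\cite{Yip}: equal masses, equal chemical potentials, and mean-field decoupling in the interspecies pairing channel only.

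Section \ref{G} proves (i) and (ii), and section \ref{Modes} proves (iii) and (iv). Section \ref{Comp} deals with SU($N$) gases and earlier work on them, and section \ref{Concl} concludes.

\section{Ground state}\label{G}

The two species are $a_\lambda$, $\lambda=1,\dots,N$, and $c_\nu$, $\nu=1,\dots,M$. We first place them on a periodic lattice of $V$ sites, so that all operators are finite matrices. The kinetic energy $h$ has eigenvalues $\xi_k=\xi_{-k}$, and
\be
H_{int}=-g\sum_{r,\lambda,\nu}a^\dagger_{r\lambda}c^\dagger_{r\nu}c_{r\nu}a_{r\lambda},\qquad g>0 .
\ee
The order parameter is an arbitrary $N\times M$ matrix field $\Delta(r)=\sum_q\Delta_qe^{iq\cdot r}$. The Bogoliubov--de Gennes matrix is
\be
{\cal H}=\begin{pmatrix}h&\Delta\\ \Delta^\dagger&-h\end{pmatrix}.
\ee
Relative to the normal state, the free energy per site is
\be
f[\Delta]=\frac1g\langle\tr\Delta\Delta^\dagger\rangle-\frac TV\sum_lL_l ,
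\label{f}
\ee
where
\be
L_l=\ln\left|\det\left[1+\frac1{h-i\omega_l}\Delta\frac1{h+i\omega_l}\Delta^\dagger\right]\right| .
\label{L}
\ee
Here $\omega_l=(2l+1)\pi T$, tr is the trace over components, and $\langle\cdots\rangle$ is the spatial average. By the Schur complement formula, $L_l$ equals $\ln|\det({\cal H}-i\omega_l)|$ minus its value at $\Delta=0$. At $T=0$, $T\sum_l$ means $\int d\omega/2\pi$.

We write $\epsilon_k=(\xi_k^2+\omega_l^2)^{1/2}$, and $\epsilon$ for the corresponding operator. Below $T_c$ the gap $D>0$ solves
\be
\frac1g=\frac TV\sum_{l,k}\frac1{\epsilon_k^2+D^2}.
\label{gap}
\ee
Every constant matrix with
\be
\Delta\Delta^\dagger=D^2\,{\bf 1}_N
\label{unif}
\ee
has free energy $Nf_0$, where $f_0=-(T/V)\sum_{l,k}\phi_k<0$ and
\be
\phi_k=\ln\left(1+\frac{D^2}{\epsilon_k^2}\right)-\frac{D^2}{\epsilon_k^2+D^2}.
\ee
For $N=2$, $M=6$, eq (\ref{unif}) is Yip's state.

\subsection{Arbitrary coupling}\label{any}

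We use the concavity of $\ln\det$. For positive definite $P$ and $P_0$,
\be
\ln\det P\le\ln\det P_0+{\rm Tr}\,P_0^{-1}(P-P_0),
\label{tan}
\ee
with equality only if $P=P_0$.

We first recall what the known method gives. It is in essence the argument of Bach, Lieb and Solovej \cite{BLS}. The determinant of a positive matrix is at most the product of those of its diagonal blocks, so
\be
\det({\cal H}^2+\omega_l^2)\le\det(\epsilon^2+\Delta\Delta^\dagger)\det(\epsilon^2+\Delta^\dagger\Delta).
\ee
Apply eq (\ref{tan}) to both factors with $P_0=\epsilon^2+D^2$, and use eq (\ref{gap}). The result is
\be
f[\Delta]\ge\tfrac12(N+M)f_0 .
\label{old}
\ee
This settles the case $M=N$. For the ytterbium mixture it gives $4f_0$, whereas the uniform state has $2f_0$. The loss arises in the second factor, which treats all $M$ components as paired.

To avoid this loss we work with the determinant (\ref{L}), which acts on the $a$ species alone. Let $A$ and $A'$ be diagonal matrices. Expanding in principal minors and using the Cauchy--Binet formula gives
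\be
\det(1+A\Delta A'\Delta^\dagger)=\sum_{|I|=|J|}A_IA'_J\,|\det\Delta_{IJ}|^2 .
\label{CB}
\ee
Here $I$ and $J$ are sets of rows and columns of $\Delta$, and $A_I$ is the product of the entries of $A$ in $I$.

In the momentum basis both resolvents in eq (\ref{L}) are diagonal, with entries of modulus $1/\epsilon_k$. The weights $|\det\Delta_{IJ}|^2$ are nonnegative. The triangle inequality therefore gives
\be
L_l\le\ln\det\left(\epsilon+\Delta\epsilon^{-1}\Delta^\dagger\right)-\ln\det\epsilon .
\label{mod}
\ee
This is an equality for constant $\Delta$.

The matrix on the right is positive definite, so we can apply eq (\ref{tan}) with $P_0=\epsilon+D^2/\epsilon$. We obtain
\be
L_l\le N\sum_k\phi_k+\sum_{k,q}\alpha_k\beta_{k-q}\,\tr\Delta_q\Delta_q^\dagger ,
\label{lin}
\ee
where $\alpha_k=\epsilon_k/(\epsilon_k^2+D^2)$ and $\beta_k=1/\epsilon_k$. The constant term now carries the factor $N$, and $M$ has dropped out.

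By eq (\ref{gap}), $1/g=(T/V)\sum_{l,k}\alpha_k\beta_k$. Inserting eq (\ref{lin}) in eq (\ref{f}), we find for every field $\Delta(r)$
\be
f[\Delta]-Nf_0\ge\sum_{q\ne0}K(q)\,\tr\Delta_q\Delta_q^\dagger ,
\label{main}
\ee
with $K(q)=(T/V)\sum_{l,k}\alpha_k(\beta_k-\beta_{k-q})$. No smallness or slow variation of $\Delta$ has been assumed.

The substitution $k\to q-k$ exchanges $\epsilon_k$ and $\epsilon'_k\equiv\epsilon_{k-q}$. Averaging the two forms of the sum gives
\be
K(q)=\frac T{2V}\sum_{l,k}
\frac{(\epsilon_k-\epsilon_k')^2\,(\epsilon_k\epsilon_k'-D^2)}
{\epsilon_k\epsilon_k'(\epsilon_k^2+D^2)(\epsilon_k'^2+D^2)} .
\label{K}
\ee
Every term is nonnegative if
\be
D^2\le(\pi T)^2+\min_k\xi_k^2 .
\label{cond}
\ee
Under this condition a term is strictly positive whenever $\epsilon_k\ne\epsilon_k'$. Hence $K(q)>0$ unless $|\xi_{k-q}|=|\xi_k|$ for all $k$, a case we call perfect nesting. If there is no perfect nesting at any $q\neq0$, a minimizer must be constant. Equality in eq (\ref{tan}) then forces eq (\ref{unif}).

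We have proved (i): {\it under condition (\ref{cond}) the states (\ref{unif}) minimize $f$ among all fields $\Delta(r)$, and in the absence of perfect nesting they are the only minimizers.} For $T\ge T_c$ the same steps with $D=0$ show that the normal state is a global minimum.

The continuum gas is reached by taking $\xi_k=k^2/2m-\mu$ and sending the lattice spacing to zero at fixed scattering length. After the frequency sum, the summand of eq (\ref{K}) falls off as $k^{-4}$. In three dimensions $K(q)$ therefore has a finite limit, and eq (\ref{main}) continues to hold for smooth periodic fields.

Condition (\ref{cond}) holds in an interval below $T_c$ at every coupling. At weak coupling $D\le D(0)\approx1.76\,T_c$, so it holds for all $T\ge0.57\,T_c$. For $\mu\le-D$ it holds down to $T=0$.

\subsection{Weak pairing limit}\label{weak}

When there is a Fermi surface and $T\to0$, too much is lost by dropping the phases in eq (\ref{CB}). For $D\ll\mu$ a different argument is available.

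The standard weak-coupling theory \cite{Eil} replaces $h$ by $-i\,v\cdot\nabla$ along straight trajectories, where $v$ runs over the Fermi velocities. The determinant on each trajectory is then fixed by the growth rate of the solutions of \cite{Kosztin}
\be
v\cdot\nabla\psi=B\psi,\qquad
B=\begin{pmatrix}\omega_l&\Delta\\ \Delta^\dagger&-\omega_l\end{pmatrix}.
\ee
For $\omega_l>0$ the $N$ growing solutions are the columns of $\Psi u$, with
\be
\Psi=\begin{pmatrix}{\bf 1}_N\\ \gamma\end{pmatrix},\qquad
v\cdot\nabla u=(\omega_l+\Delta\gamma)u .
\ee
The $M\times N$ matrix $\gamma$ is the usual Riccati amplitude \cite{Ric}, the solution with $\|\gamma\|<1$ of
\be
v\cdot\nabla\gamma+2\omega_l\gamma+\gamma\Delta\gamma=\Delta^\dagger .
\label{ric}
\ee
The growth rate of $\det u$ exceeds its normal-state value by the average of ${\rm Re}\,\tr\Delta\gamma$. Eq (\ref{f}) thus becomes the Eilenberger free energy
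\be
f_E=\frac1g\langle\tr\Delta\Delta^\dagger\rangle
-4\pi N_FT\!\!\sum_{0<\omega_l<\omega_c}\!\!\langle{\rm Re}\,\tr\Delta\gamma\rangle .
\label{fE}
\ee
Here $N_F$ is the density of states of one component and $\omega_c$ is the usual cutoff. The average now includes the direction of $v$. Related Riccati forms of the free energy appear in Ref.~\cite{Virtanen}.

We take eq (\ref{fE}) as the weak-coupling theory, and make no further approximation. Let $\Delta(r)$ be continuous and periodic, with any unit cell. Then $\gamma$ has the same periodicity.

Eq (\ref{ric}) is equivalent to
\be
B\Psi=\Psi(\omega_l+\Delta\gamma)+v\cdot\nabla\Psi .
\ee
Multiply from the left by $(\Psi^\dagger\Psi)^{-1}\Psi^\dagger$ and take the real part of the trace. In terms of the orthogonal projector $\Pi=\Psi(\Psi^\dagger\Psi)^{-1}\Psi^\dagger$, which has rank $N$, this gives
\begin{align}
\tr\Pi B={}&N\omega_l+{\rm Re}\,\tr\Delta\gamma\nonumber\\
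&+\tfrac12\,v\cdot\nabla\ln\det(1+\gamma^\dagger\gamma).
\label{id}
\end{align}
The last term averages to zero over a unit cell.

Let $d_j(r)$, $j=1,\dots,N$, be the singular values of $\Delta(r)$. The Hermitian matrix $B$ has eigenvalues $\pm(\omega_l^2+d_j^2)^{1/2}$, together with $-\omega_l$ repeated $M-N$ times. By Ky Fan's maximum principle \cite{Fan}, $\tr\Pi B$ is at most the sum of the $N$ largest eigenvalues. (This is a standard way to bound sums of Lyapunov exponents.) Therefore
\be
\langle{\rm Re}\,\tr\Delta\gamma\rangle\le
\Big\langle\sum_j\big[(\omega_l^2+d_j^2)^{1/2}-\omega_l\big]\Big\rangle .
\label{fan}
\ee

Suppose that $\Delta(r)$ has rank at most $R$ everywhere. In the present problem $R=N$, but section \ref{Comp} needs the general case. Put $d^2=\langle\tr\Delta\Delta^\dagger\rangle/R$. By concavity of the square root, the right side of eq (\ref{fan}) is at most $R[(\omega_l^2+d^2)^{1/2}-\omega_l]$. Hence
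\be
f_E[\Delta]\ge R\,f_{BCS}(d)\ge R\,f_{BCS}(D),
\label{mainE}
\ee
where
\be
f_{BCS}(d)=\frac{d^2}g-4\pi N_FT\!\!\sum_{0<\omega_l<\omega_c}\!\!\big[(\omega_l^2+d^2)^{1/2}-\omega_l\big].
\ee
This is the two-component free energy. It is strictly convex in $d^2$, and $D$ is its unique minimizer. The uniform state attains the bound.

Conversely, suppose that eq (\ref{mainE}) is an equality. Strict concavity requires $R$ singular values equal to $D$ at every point. Equality in Ky Fan's principle requires $\Pi$ to project on the positive eigenvalues of $B$, which means
\be
\gamma=\frac{\Delta^\dagger}{\omega_l+(\omega_l^2+D^2)^{1/2}} .
\ee
This $\gamma$ satisfies $2\omega_l\gamma+\gamma\Delta\gamma=\Delta^\dagger$. Eq (\ref{ric}) then gives $v\cdot\nabla\Delta=0$ for almost every direction of $v$, so $\Delta$ is constant.

We have proved (ii): {\it at every temperature, including $T=0$, the states (\ref{unif}) are the only minimizers of $f_E$.} Spirals, domain-wall arrays, skyrmion lattices and all other periodic textures have higher free energy.

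\section{Collective Modes}\label{Modes}

We now set $T=0$ and expand about $\Delta_{\lambda\nu}=D\delta_{\lambda\nu}$. The unbroken U($M-N$) symmetry decouples the fluctuations with $\nu\le N$ from those with $\nu>N$.

The first group belongs to the $N\times N$ problem and contains the $N^2$ linear modes. By eq (\ref{old}) it has no direction that lowers the energy.

The second group consists of $N(M-N)$ identical flavor waves, in which a paired component mixes with an unpaired one. Their inverse propagator is \cite{He06,Yip}
\be
\kappa(q,\omega)=\int\!\frac{d^3k}{(2\pi)^3}\,F(\xi_{k-q/2},\xi_{k+q/2}),
\label{kap}
\ee
where, with $E_x=(x^2+D^2)^{1/2}$,
\be
F(x,y)=\frac1{2E_x}\times
\begin{cases}
1-\dfrac{E_x+x}{E_x+y-\omega},&y>0,\\[3mm]
1-\dfrac{E_x-x}{E_x-y+\omega},&y<0 .
\end{cases}
\label{F}
\ee
The term $1/2E_x$ comes from $1/g$ through the gap equation. The other terms describe adding or removing one quasiparticle and one unpaired atom. The modes are the zeros of $\kappa$, and a static wave of small amplitude $\delta\Delta$ costs the energy $\kappa(q,0)|\delta\Delta|^2$.

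The integral is taken symmetrically under $k\to-k$. After this symmetrization it converges absolutely.

\subsection{Dispersion relations: arbitrary coupling}

Take $\xi_k=k^2/2m-\mu$ in three dimensions, and $|\omega|<D$. Let $p$ be the component of $k$ along $q$. At fixed $p$ the difference $s=y-x=pq/m$ is fixed, and the transverse integration is $(m/2\pi)\int dx$.

This integral can be done exactly. Define
\be
W(x,y)=
\begin{cases}
E_x+y-\omega,&y>0,\\[1mm]
\dfrac{D^2+s^2-\omega^2}{E_x-y+\omega},&y<0 .
\end{cases}
\ee
The function $\frac12\ln[W/(E_x+x)]$ is continuous at $y=0$, where $E_x^2=D^2+s^2$, and it vanishes as $x\to\infty$. Its $x$ derivative at fixed $s$ is $-F$ on both branches. Therefore
\be
\kappa(q,\omega)=\frac m{8\pi^2}\int_{-\infty}^\infty dp\,\ln\frac{W(x,y)}{E_x+x},
\label{one}
\ee
where from now on $x=(p-q/2)^2/2m-\mu$ and $y=(p+q/2)^2/2m-\mu$. No expansion in $q$, $\omega$ or $D/\mu$ has been made.

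We next show that $\kappa(q,0)>0$. Combining $p$ with $-p$ gives
\begin{align}
\kappa(q,0)&=\frac m{8\pi^2}\int_0^\infty dp\,\ln X,\\
X&=\frac{W(x,y)\,W(y,x)}{(E_x+x)(E_y+y)},\nonumber
\end{align}
with $s>0$. It is convenient to introduce
\begin{align}
Y&=\frac{(E_x+|y|)(E_y+|x|)}{(E_x+|x|)(E_y+|y|)}\nonumber\\
&=1+\frac{(|y|-|x|)(E_y-E_x)}{(E_x+|x|)(E_y+|y|)} .
\end{align}
Since $|E_y-E_x|\le\big||y|-|x|\big|\le s$, we have $1\le Y\le1+s^2/D^2$. There are three cases.

({\it case 1}) $0<x<y$. Here $X=Y>1$.

({\it case 2}) $x<y<0$. Using $E_x+x=D^2/(E_x+|x|)$, and likewise for $y$, we get $X=(1+s^2/D^2)^2/Y>1$.

({\it case 3}) $x<0<y$. Now $s=y+|x|$, so that
\begin{align*}
(E_x+y)(E_x+|x|)&=D^2+s(E_x+|x|),\\
(E_y+|x|)(E_y+y)&=D^2+s(E_y+y).
\end{align*}
In units where $D=1$ we have $E_x+|x|\ge1$ and $E_y+y\le1+s+s^2/2$. Hence
\be
X=(1+s^2)\frac{1+s(E_x+|x|)}{1+s(E_y+y)}
\ge\frac{1+s+s^2+s^3}{1+s+s^2+s^3/2}>1 .
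\ee

Thus {\it $\kappa(q,0)>0$ for every $q\ne0$ and every value of $\mu/D$.}

There is also no dynamical instability. For ${\rm Im}\,\omega>0$, eq (\ref{F}) shows that $[\kappa(q,\omega)-\kappa(q,0)]/\omega$ has a negative imaginary part. The same is now true of $\kappa(q,0)/\omega$. Hence $\kappa$ has no zeros off the real axis.

The same formulas give the effective mass. For small $q$, cases 1 and 2 combine into
\be
\ln X\simeq s^2\left[\frac{2\theta(-\xi)}{D^2}+\frac{\xi}{E(E+|\xi|)^2}\right],
\ee
with $\xi=\xi_p$ and $E=E_\xi$. Case 3 contributes to $\kappa$ only at order $q^3$.

Let $n_0$ be the density of one unpaired component, and let $\delta n_k={\rm sgn}\,\xi\,(E-|\xi|)/2E$ be the change of occupation caused by pairing. Eq (\ref{F}) gives $\partial_\omega\kappa(0,0)=-D^{-2}\int_k\delta n_k$, where $\int_k=\int d^3k/(2\pi)^3$. The dispersion at small $q$ is therefore
\be
\omega=\frac{q^2}{2m}\,
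\frac{n_0+\int_k\delta n_k\,|\xi|/(E+|\xi|)}{\int_k\delta n_k}.
\label{mass}
\ee
Both integrals are positive, because $\delta n_k$ is odd in $\xi$ and the density of states increases with energy. The denominator is the excess density of a paired component, as the general theory of quadratic Goldstone modes requires \cite{WB}.

Eq (\ref{mass}) reproduces the two limits found in Ref.~\cite{Yip}. These are $q^2/4m$ for tightly bound pairs, and $(q^2/2m)\,8\mu^2/[3D^2\ln(\mu/D)]$ for $D\ll\mu$.

\subsection{Weak pairing limit}

Let $D/\mu\to0$ at fixed $Q=v_Fq/D$ and $\omega/D$. For $|p|>k_F$ the argument of the logarithm in eq (\ref{one}) tends to 1. For $|p|<k_F$ we have $(E_x+x)(E_x-y+\omega)\to D^2$. With $N_F=mk_F/2\pi^2$ and $w^2=1-\omega^2/D^2$, we obtain
\begin{align}
\kappa&=\frac{N_F}2\int_0^1dt\,\ln(w^2+Q^2t^2)\nonumber\\
&=N_F\left[\tfrac12\ln(w^2+Q^2)-1+\frac wQ\arctan\frac Qw\right].
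\end{align}
The equation $\kappa=0$ is solved by using polar coordinates in the $(w,Q)$ plane. For $0<\varphi\le\pi/2$,
\begin{align}
v_Fq&=D\,e^{1-\varphi\cot\varphi}\sin\varphi,\nonumber\\
\omega&=D\left[1-e^{2-2\varphi\cot\varphi}\cos^2\varphi\right]^{1/2}.
\label{branch}
\end{align}
Since $\kappa$ increases with both $w$ and $Q$, this is the only positive root below the continuum, and it rises monotonically with $q$.

The branch starts as $\omega=(v_Fq/\sqrt3)(1-Q^2/15+\cdots)$. The leading term is the linear regime of Ref.~\cite{Yip}; the quadratic regime (\ref{mass}) has shrunk to $Q=0$ in this limit. At $\varphi=\pi/2$ the branch meets the continuum, at
\be
q_c=eD/v_F,\qquad\omega=D,
\ee
where $e=2.718\ldots$. For $q>q_c$ there is no mode below the continuum.

\subsection{Lattice at strong coupling}

The positivity of $\kappa(q,0)$ relied on the parabolic band. On a lattice, consider a chemical potential below the band, so that all $\xi_k>0$. At $\omega=0$, eq (\ref{F}) gives $F(x,y)=(y-x)/[2E_x(E_x+y)]$. Using $y^2E_x^2-x^2E_y^2=D^2(y^2-x^2)$, we find
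\begin{align}
F(x,y)+F(y,x)={}&\frac{(y-x)^2(x+y)}{2E_xE_y(E_x+y)(E_y+x)}\nonumber\\
&\times\left[1-\frac{D^2}{yE_x+xE_y}\right].
\end{align}
The kernel $\kappa(q,0)$ is half the average of this expression over $k$, with $x=\xi_k$ and $y=\xi_{k+q}$.

The bracket is negative for all $k$ if $\max_k\xi_k\le0.45D$, because $0.9\,(1+0.45^2)^{1/2}<1$. For a given band this is achieved by taking $g$ large enough. Then $\kappa(q,0)<0$ at every $q$ that is not a period of the band, and {\it the uniform state is a saddle point.}

Condition (\ref{cond}) therefore cannot simply be dropped. For a narrow band at a distance $\xi$ above $\mu$, the uniform state is the ground state if $D\le\xi$ and is unstable if $D\ge2.3\,\xi$. For such bands the condition is sharp to within a factor of 2.3.

\section{Comparison with SU($N$)}\label{Comp}

In a single gas with $N$ components the order parameter is an antisymmetric $N\times N$ matrix. The free energy is one half of eq (\ref{f}), or of eq (\ref{fE}), with $M=N$. Its uniform minimizers pair the components two by two \cite{HH,Cherng07}.

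For even $N$ the older bound (\ref{old}) is attained, and it excludes any lower texture. For odd $N$ it is not attained, since an antisymmetric matrix then has rank at most $N-1$.

Our bound (\ref{mainE}) with $R=N-1$ fills this gap. At weak coupling and at every temperature, the uniform state with one unpaired component is the global minimum, and it is unique up to symmetry. This includes the three-component gas of Refs.~\cite{HH,He06,CY08}. The argument of section \ref{any} does not carry over, because it needs a species in which every component is paired.

As noted in Ref.~\cite{Yip}, the modes that involve the unpaired component of the SU(3) gas obey eq (\ref{kap}). Eqs (\ref{one}), (\ref{mass}) and (\ref{branch}), and the stability at all $q$, therefore apply to that gas too.

Honerkamp and Hofstetter \cite{HH} computed these modes numerically on a lattice, and observed that they broaden above $\omega=D$. Eq (\ref{branch}) gives the wavevector at which the continuum gas reaches this threshold. He, Jin and Zhuang \cite{He06} identified the quadratic modes, and Catelani and Yuzbashyan \cite{CY08} derived dispersion relations for the soft modes at zero and finite temperature. The counting of the modes and their long-wavelength behavior are due to these works and to Ref.~\cite{Yip}. To our knowledge, the proof of stability at all wavevectors and couplings and the closed form (\ref{branch}) are new.

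\section{Conclusion}\label{Concl}

The SU(2)$\times$SU(6) state of Ref.~\cite{Yip} was known to be the best uniform state. We have shown, for any SU($N$)$\times$SU($M$), that it is also the best among all spatially varying states. This holds in the full mean-field theory under condition (\ref{cond}), and in the weak-coupling theory at every temperature. The lattice example shows that, unlike the two-component result, it is not true for every band and coupling.

One regime remains open. For the continuum gas at finite $D/\mu$, when condition (\ref{cond}) fails, we have not proved global minimality. At $T=0$ in three dimensions we have proved there that the state is stable against small fluctuations of every wavevector.

\end{document}
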